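\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem*{WT}{The Wheeling Theorem}

\newcommand{\Aspace}{\mathcal{A}}
\newcommand{\Bspace}{\mathcal{B}}
\newcommand{\Fspace}{\mathcal{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ul}{\underline}

\begin{document}
\title[A short proof of Wheeling]{The Leibniz rule and a short proof of Wheeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short combinatorial proof of the Wheeling Theorem for Jacobi
diagrams. The method of Kashiwara and Vergne reduces the theorem to an
identity between wheels, which Alekseev and Torossian proved by a
cohomological argument. We obtain this identity by applying a single
linear map, defined in terms of the first and last letters of a word,
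to the Leibniz rule for the product $e^xe^y$. The proof uses no
associator, Weil complex, Clifford algebra or cohomology calculation.
\end{abstract}
\maketitle

\section{Introduction and Outline}

Our subject is the following comparison between $\Bspace$, the algebra
of symmetric Jacobi diagrams, and $\Aspace$, the algebra of ordered
Jacobi diagrams.

\begin{WT}
The map $\Psi=\chi\circ\partial_\Omega:(\Bspace,\sqcup)\to(\Aspace,\#)$
is an isomorphism of $\Q$-algebras.
\end{WT}

The definitions are recalled in Section \ref{spaces}. The proof has two
parts.
\begin{itemize}
\item In Sections \ref{coloured} and \ref{reduction} we reduce Wheeling
to a ``trace identity'', Theorem \ref{trace}. The tools are an
integration by parts and a comparison of eigenvalues.
\item In Section \ref{traceproof} we prove the trace identity by a
direct calculation with words in two letters.
\end{itemize}
Apart from elementary facts about free Lie algebras, only two results
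are quoted. One is the Campbell--Hausdorff theorem, that $\log(e^xe^y)$
is a Lie series. The other is the formal Poincar\'e--Birkhoff--Witt
theorem, which is needed only to see that $\Psi$ is bijective.

\subsection{The earlier proofs.}
Wheeling is the diagrammatic form of Duflo's isomorphism
$S(\mathfrak g)^{\mathfrak g}\cong U(\mathfrak g)^{\mathfrak g}$
\cite{D}. It was conjectured by Deligne and by Bar-Natan, Garoufalidis,
Rozansky and Thurston \cite{BGRT}. It can be deduced from Kontsevich's
deformation quantization \cite{Ko,HV}, and Bar-Natan, Le and Thurston
deduced it from the Kontsevich integral of the Hopf link \cite{BLT}.
Kricker gave a combinatorial proof based on the non-commutative Weil
algebras of Alekseev and Meinrenken \cite{AM1,AM3}. That proof passes
through an intermediate statement, Homological Wheeling \cite{K1}, and
finds the wheels by a separate calculation \cite{K2}. We need neither
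step.

\subsection{A sketch of the argument.}
Put $z=\log(e^xe^y)$. The elements $\Psi(v)\#\Psi(w)$ and
$\Psi(v\sqcup w)$ arise by gluing $v$ and $w$ into two generating
series, one built from $e^z$ and the other from $e^{x+y}$. We correct
the Euler derivation by infinitesimal conjugations of $x$ and $y$, so
as to get a derivation $D$ with $Dz=z$. Once $v$ and $w$ are glued in,
the correction acts as multiplication by a series of wheels, its
divergence. The trace identity says that $\Omega$ compensates for this
divergence exactly. It follows that every term in the first series
glues to zero, except for those which make up the second.

\subsection{The origins of this work in the Kashiwara--Vergne method.}
The strategy just described is an infinitesimal form of the deformation
argument of Kashiwara and Vergne \cite{KV}. The equation $Dz=z$ is their
first equation, and the trace identity is their second, taken modulo
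reversal of cyclic words. For quadratic Lie algebras these equations
were solved by Vergne \cite{V} and by Alekseev and Meinrenken
\cite{AM2}. Alekseev and Torossian \cite{AT} then showed that, modulo
reversal, \emph{every} solution of the first equation satisfies the
second. Their note is the closest earlier work, and it gives the
shortest earlier route to the quadratic Duflo theorem that we know.
Theorem \ref{trace} is their theorem. Our contribution is its proof,
which compares with theirs as follows.

\begin{center}
\begin{tabular}{|p{6.3cm}|p{4.7cm}|}\hline
The proof in \cite{AT} & The proof in Section \ref{traceproof}\\ \hline\hline
Drinfeld's lemma shows that tangential derivations killing $\sum x_i$
have no divergence. A tangential automorphism and the cocycle property
transfer this to $\log\prod e^{x_i}$. Associativity in three variables
then makes the divergence a 2-cocycle, and these cocycles are
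classified.
& One linear map $\rho$ is applied to the Leibniz rule for $D(e^xe^y)$.
\\ \hline
The Bernoulli series is identified by expanding the first equation to
second order in $y$.
& The Bernoulli series is the quotient $te^t/(e^t-1)$, which comes from
differentiating $e^t-1$.\\ \hline
\end{tabular}
\end{center}

The four values defining $\rho$ are those of the homotopy intersection
form of a twice-punctured disc \cite{T,MT}, whose connection with the
Kashiwara--Vergne problem is developed in \cite{AKKN}. No topology will
be used, however. Our integration by parts is an instance of the link
relations (see \cite{BLT}), and the reading of divergences as wheels is
familiar from \cite{BD}.

\section{The spaces $\Aspace$ and $\Bspace$, and the map $\Psi$.}\label{spaces}

\subsection{Diagrams and brackets.}
A {\bf Jacobi diagram} is a finite graph with univalent vertices (legs)
and trivalent vertices, with a cyclic order on the half-edges at each
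trivalent vertex. It may be empty or disconnected, and it may have
components without legs. The space $\Bspace$ is the rational span of
these diagrams modulo AS and IHX, with the disjoint union product
$\sqcup$. The space $\Aspace$ is the span of the diagrams with totally
ordered legs, modulo AS, IHX and STU. Its product $a\#b$ places the legs
of $a$ before those of $b$.

We'll write brackets in place of pictures. A vertex whose edges are
$P,Q,S$ in cyclic order is read as $S=[P,Q]$, so a rooted tree with
labelled leaves is an iterated bracket of its labels. Then AS and IHX
are antisymmetry and the Jacobi identity, and STU says $PQ-QP=[P,Q]$ for
consecutive ordered legs. (To pass to the opposite sign convention,
reverse every cyclic order. This does not change $\Omega$.) If a tree
has exactly one leaf labelled $*$, its {\bf closure} is the diagram
obtained by joining the root to that leaf.

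\subsection{The Wheeling map.}
The {\bf wheel} $\omega_k$ is the closure of
$[x,[x,\ldots[x,*]\ldots]]$, with $k$ letters $x$, the labels being
forgotten. Put
\[
\gamma(t)=\log\frac{\sinh(t/2)}{t/2}=\sum_{k\geq2}c_kt^k,
\qquad
\Omega=\exp_\sqcup\Big(\frac12\sum_{k\geq 2}c_k\omega_k\Big).
\]
The map $\partial_\Omega:\Bspace\to\Bspace$ sums over all ways of gluing
all the legs of a term of $\Omega$ to some of the legs of a diagram. The
map $\chi:\Bspace\to\Aspace$ averages over all orderings of the legs.

The formal Poincar\'e--Birkhoff--Witt theorem \cite{BN} says that $\chi$
is bijective. (Components without legs factor out of both spaces.) The
map $\partial_\Omega$ is bijective because $\partial_\Omega-\mathrm{id}$
lowers the number of legs. Also $\Psi$ preserves the empty diagram. So
it remains to prove that
\begin{equation}\label{goal}
\Psi(v)\#\Psi(w)=\Psi(v\sqcup w)
\end{equation}
for diagrams $v$ and $w$. Fix them from now on, and let $p$ and $q$ be
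their numbers of legs.

\section{Diagrams with coloured legs.}\label{coloured}

\subsection{The algebra $\Fspace$.}
Consider Jacobi diagrams in which some legs are coloured $x$ or $y$ and
the remaining legs are totally ordered. We exclude those in which some
component is a single edge with two coloured ends. The {\bf degree} of a
diagram is its number of coloured legs.

\begin{defn}
Let $\Fspace$ be the degree completion of the rational span of these
diagrams, modulo AS, IHX, and STU among the ordered legs. Its product,
written without a symbol, is defined as in $\Aspace$.
\end{defn}

Note that diagrams without ordered legs are central in $\Fspace$.

Let $R=\Q\langle\langle x,y\rangle\rangle$, and let $I\subset R$ consist
of the series without constant term. A {\bf Lie series} is an element of
the completed free Lie algebra on $x,y$, regarded either as lying in $I$
or as a series of trees. Let $f\mapsto\bar f$ be the anti-automorphism
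of $R$ with $\bar x=-x$ and $\bar y=-y$. It sends each Lie series to its
negative. For $f\in I$ write
\[
f=f^x+f^y={}^xf+{}^yf,
\]
where $f^x$ collects the words of $f$ that end in $x$, ${}^xf$ collects
those that begin with $x$, and likewise for $y$. All linear maps on
series will be continuous.

We'll turn words into diagrams in two ways.
\begin{itemize}
\item The algebra map $R\to\Fspace$, $f\mapsto\ul f$, sends each letter
to a single edge with one end ordered and the other end coloured by that
letter.
\item The linear map $I\to\Fspace$, $f\mapsto|f|$, takes the closure of
$\ad(f)(*)$, where $\ad(a_1\cdots a_k)(*)=[a_1,[a_2,\ldots[a_k,*]\ldots]]$.
\end{itemize}
Thus $|a_1\cdots a_k|$ is a wheel with coloured legs. Rotating a wheel,
and reflecting it using AS at each vertex, gives
\begin{equation}\label{wheelrules}
|fg|=|gf|,\qquad |\bar f|=|f|.
\end{equation}
In particular $|L|=0$ for every Lie series $L$.

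\subsection{Derivations.}
A derivation $d$ of $R$ for which $dx$ and $dy$ are Lie series also acts
as a derivation of $\Fspace$: sum over the coloured legs, replacing an
$x$-leg by the trees $dx$ and a $y$-leg by the trees $dy$. By STU and
IHX respectively,
\begin{equation}\label{compat}
d\,\ul f=\ul{df},\qquad d\,|f|=|df|.
\end{equation}
One example is the Euler derivation $E$, with $Ex=x$ and $Ey=y$, which
multiplies a diagram by its degree.

\subsection{Gluing in $v$ and $w$.}
For a diagram $F$ in $\Fspace$, let $\langle F\rangle\in\Aspace$ be the
sum over all ways of gluing the $x$-legs of $F$ bijectively to the legs
of $v$, and the $y$-legs bijectively to the legs of $w$. Our exclusion
ensures that no circles without vertices appear. Gluing respects the
relations, so we get a linear map $\Fspace\to\Aspace$. It sees only the
part of degree $p+q$, and hence
\begin{equation}\label{euler}
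\langle EF\rangle=(p+q)\langle F\rangle .
\end{equation}
For a Lie series $L$ define
\[
\Omega(L)=\exp\big(\tfrac12|\gamma(L)|\big),\qquad
H(L)=\Omega(L)\,\ul{e^L}.
\]

\begin{lem}\label{twosides}
$\Psi(v)\#\Psi(w)=\langle H(x)H(y)\rangle$ and
$\Psi(v\sqcup w)=\langle H(x+y)\rangle$.
\end{lem}

\begin{proof}
A term of $H(x)$ is a term of $\Omega$, coloured $x$, multiplied by
$\ul x^k/k!$. To glue it to a diagram in all ways is to glue in the term
of $\Omega$ in all ways, and then to average over the orderings of the
$k$ legs that remain. So gluing $H(x)$ to a diagram applies $\Psi$ to
it, and the first formula follows.

The series $H(x+y)$ is obtained from $H(x)$ by summing over all
recolourings of the coloured legs by $x$ and $y$. A bijection from these
legs to the legs of $v\sqcup w$ is the same thing as a recolouring
together with bijections to the legs of $v$ and of $w$. This gives the
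second formula.
\end{proof}

\subsection{Integration by parts.}
Given Lie series $A$ and $B$, define a derivation $u$ and its
{\bf divergence} $\delta\in\Fspace$ by
\begin{equation}\label{udelta}
ux=[A,x],\qquad uy=[B,y],\qquad \delta=|A^x+B^y|.
\end{equation}

\begin{lem}\label{parts}
$\langle uF\rangle=\langle\delta F\rangle$ for every $F\in\Fspace$.
\end{lem}

\begin{proof}
By linearity and the symmetry between the colours, we may assume that
$B=0$, that $A$ is a single tree, and that $F$ is a single diagram.

First recall the usual sweeping argument. Label the legs of $v$. For a
half-edge $h$ at a vertex $s$ of $v$, let $v_h$ be the result of
grafting a new edge $*$ onto $h$, with the cyclic order ($*$, away from
$s$, towards $s$). The two halves of an edge give opposite terms by AS,
so $\sum_hv_h=0$. The three half-edges at a trivalent vertex contribute
zero by IHX. Therefore the sum of the $v_h$ over the legs of $v$ is
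zero.

Join $*$ to the root of $A$, and glue the coloured legs of $A\sqcup F$
to $v$ and $w$ in all ways. The vanishing sum becomes a sum over the
$x$-legs of $A\sqcup F$, in which the chosen leg is replaced by $[*,x]$.
The legs of $F$ contribute $\langle uF\rangle$. The legs of $A$
contribute $\langle CF\rangle$, where $C$ is the closure of $\partial A$
and $\partial$ is the derivation $x\mapsto[*,x]$, $y\mapsto0$. Now
\[
\partial A=-\ad(A^x)(*).
\]
Indeed, this is clear for $A=x$ and $A=y$, and it passes to brackets
because $\partial[P,Q]=[P,\partial Q]-[Q,\partial P]$ and
$[P,Q]^x=PQ^x-QP^x$. Thus $C=-|A^x|=-\delta$.
\end{proof}

\section{The trace identity.}\label{reduction}

\subsection{The statement.}
Let $z=\log(e^xe^y)$. This is a Lie series with linear part $x+y$.

\begin{lem}\label{exist}
There are Lie series $A$ and $B$ such that the derivation $D=E+u$
satisfies $Dz=z$.
\end{lem}

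\begin{proof}
We must solve $uz=z-Ez$. Neither side has a linear term. Write $A_n$ and
$B_n$ for the parts of $A$ and $B$ of degree $n\geq1$. In degree $n+1$
the equation prescribes $[A_n,x]+[B_n,y]$ as a Lie polynomial determined
by the $A_k$ and $B_k$ with $k<n$. By the Jacobi identity, every
homogeneous Lie polynomial of degree at least two has this form. So we
can solve recursively.
\end{proof}

Fix any such $A$ and $B$, with $u$ and $\delta$ as in \eqref{udelta}.
For $L=x,y,z$ we have $DL=L+[C,L]$, where $C=A,B,0$ respectively. Hence,
for any power series $g$ in one variable,
\begin{equation}\label{chain}
D\,g(L)=L\,g'(L)+[C,g(L)].
\end{equation}
Finally, put
\[
\beta(t)=\frac{te^t}{e^t-1}-1=t\gamma'(t)+\frac t2 .
\]

\begin{thm}[The trace identity]\label{trace}
$2\delta=|\beta(x)+\beta(y)-\beta(z)|$.
\end{thm}

For example, one may take $A=\frac12y+\frac16[x,y]+\cdots$ and
$B=\frac1{12}[x,y]+\cdots$, and then both sides begin with
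$-\frac16|xy|$. The proof is given in Section \ref{traceproof}.

\subsection{How Theorem \ref{trace} implies Wheeling.}
Put $\kappa=\Omega(x)\Omega(y)\Omega(z)^{-1}$, so that
$H(x)H(y)=\kappa H(z)$. Equations \eqref{wheelrules}, \eqref{compat} and
\eqref{chain} give
\[
D|\gamma(L)|=|L\gamma'(L)|=|\beta(L)|\qquad(L=x,y,z).
\]
So Theorem \ref{trace} says that $D\log\kappa=\delta$, that is,
$D\kappa=\delta\kappa$.

Write $H(L)=\sum_nH_n(L)$, where $H_n(L)$ is the coefficient of $t^n$ in
$H(tL)$. It is a linear combination of products
$|L^{k_1}|\cdots|L^{k_r}|\,\ul{L^m}$ with $k_1+\cdots+k_r+m=n$. Since
$Dz=z$, we have $DH_n(z)=nH_n(z)$. Therefore $F_n=\kappa H_n(z)$
satisfies
\[
DF_n=nF_n+\delta F_n .
\]
On the other hand, \eqref{euler} and Lemma \ref{parts} give
\[
\langle DF_n\rangle=(p+q)\langle F_n\rangle+\langle\delta F_n\rangle .
\]
Comparing the two, we find that $\langle F_n\rangle=0$ unless $n=p+q$.
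The part of $F_{p+q}$ of degree $p+q$ is $H_{p+q}(x+y)$, because
$\kappa=1+\cdots$ and $z=x+y+\cdots$. So by Lemma \ref{twosides},
\[
\Psi(v)\#\Psi(w)=\sum_n\langle F_n\rangle=\langle F_{p+q}\rangle
=\langle H(x+y)\rangle=\Psi(v\sqcup w).
\]
This is \eqref{goal}.\qed

\section{The proof of the trace identity.}\label{traceproof}

\subsection{The map $\rho$.}
Put
\[
X=e^x-1,\qquad Y=e^y-1,\qquad Z=e^z-1=X+Y+XY .
\]
Every element of $R$ is uniquely a series in $X$ and $Y$. Since $RX=Rx$
and $XR=xR$, and similarly for $y$, the parts $f^x,f^y,{}^xf,{}^yf$ are
the same in either alphabet. Let $I^2$ be the space of series in which
all words have length at least two.

\begin{defn}
Define a linear map $\rho:I^2\to\Fspace$ by the following rules, where
$m$ is any word in $X$ and $Y$, possibly empty:
\begin{align*}
\rho(XmX)&=|Xm|, & \rho(XmY)&=0,\\
\rho(YmY)&=|Ym|, & \rho(YmX)&=-|YmX|.
\end{align*}
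\end{defn}

\begin{lem}\label{rholem}
For every $f\in I$,
\[
\rho(Xf)=|f^x|,\qquad \rho(fY)=|{}^yf|,\qquad \rho(Zf)=\rho(fZ)=|f|.
\]
\end{lem}

\begin{proof}
We may assume that $f$ is a word in $X$ and $Y$. The first two formulas
follow at once from the definition and the cyclic symmetry of wheels.
For the others, expand $Z=X+Y+XY$:
\begin{align*}
\rho(ZmX)&=|mX|-|YmX|+|YmX|, & \rho(ZmY)&=0+|mY|+0,\\
\rho(YmZ)&=-|YmX|+|Ym|+|YmX|, & \rho(XmZ)&=|Xm|+0+0. \qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{trace}.}
Since $te^t=(e^t-1)(1+\beta(t))$, equation \eqref{chain} gives
\begin{gather*}
DX=X+X\beta(x)+[A,X],\qquad DY=Y+\beta(y)Y+[B,Y],\\
DZ=Z+Z\beta(z).
\end{gather*}
Substitute these into the Leibniz rule $DZ=(DX)(1+Y)+(1+X)(DY)$ and
subtract $Z$. Working modulo $XRY$, which $\rho$ kills, we get
\begin{align*}
Z\beta(z)&\equiv X\beta(x)+\beta(y)Y+[A,X](1+Y)+(1+X)[B,Y]\\
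&\equiv X\beta(x)+\beta(y)Y+(AZ-AY-XA)+(BY+XB-ZB).
\end{align*}
Every term lies in $I^2$. Apply $\rho$, using Lemma \ref{rholem}:
\begin{align*}
|\beta(z)|&=|\beta(x)|+|\beta(y)|+|A-{}^yA-A^x|+|{}^yB+B^x-B|\\
&=|\beta(x)|+|\beta(y)|+|{}^xA-A^x|+|{}^yB-B^y|.
\end{align*}
Finally, $\bar A=-A$ implies $\overline{{}^xA}=-A^x$, and so
$|{}^xA|=-|A^x|$ by \eqref{wheelrules}. In the same way
$|{}^yB|=-|B^y|$. Thus $|\beta(z)|=|\beta(x)|+|\beta(y)|-2\delta$.\qed

\medskip
This completes the proof of the Wheeling Theorem.

\end{document}
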